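\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ot}{\otimes}
\newcommand{\red}{\mathrm{red}}
\newcommand{\per}{\mathrm{per}}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
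\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}

\title{Loop Spaces and the Squaring Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ben-Zvi and Nadler that identifies
$S^1$-equivariant quasicoherent sheaves on the small loops in a smooth Artin
stack with de Rham modules. On an affine scheme, equivariant sheaves are modules
over a single associative algebra. The squaring map of the circle acts on the
$i$th homology of this algebra by $2^i$, and this forces the algebra to be formal,
functorially in the scheme. Stacks reduce to affine schemes because a small loop
lifts locally to an atlas once finitely many nilpotent functions are set to zero.
We also deduce the Koszul dual description by Rees modules and discuss its
periodic version.
\end{abstract}

\maketitle

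\tableofcontents

\section{Introduction}

In this paper, we give a short proof of the theorem on which Ben-Zvi and Nadler
base their loop space approach to Langlands parameters \cite{BN07}. Let $X$ be a
smooth Artin stack in characteristic zero, and let $\cH X$ be the formal
neighborhood of the constant loops in its derived loop space. The theorem says
that a rotation-equivariant sheaf on $\cH X$ amounts to a module over the
differential forms on $X$ with a compatible action of the de Rham differential.
Koszul duality then relates such sheaves to $\D$-modules.

There are two difficulties. On the one hand, for affine $X$, loop rotation must
be matched with the de Rham differential. This is classical on homology, but it
is needed on chains, coherently with products and with maps of schemes. On the
other hand, a loop in a stack need not lift to an atlas, even locally and even
when it is small. So smooth descent alone does not reduce the theorem to the
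affine case.

We remove the first difficulty by combining the functions on the loop space and
the rotation action into one associative algebra, their crossed product. The
homomorphism $z\mapsto z^2$ of the circle acts on this algebra, with eigenvalue
$2^i$ on its $i$th homology. Complexes with such an endomorphism form an
\emph{ordinary} category, so the classical calculation on homology already
determines every coherence. For the second difficulty, we observe that the local
obstruction to lifting a small loop consists of finitely many nilpotent
functions. Sheaves descend along the derived vanishing locus of these functions.

\medskip

Section \ref{overview} contains the precise statements and a comparison with
earlier proofs. Section \ref{loops} treats descent, and Section \ref{sheaves}
treats the affine case and completes the proof of the theorem. In Section
\ref{dmodules} we draw the consequences for $\D$-modules. The Appendix states the
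four standard results that the proof of the theorem uses.

\section{Overview}\label{overview}

\subsection{Small loops and de Rham modules}\label{setup}
We work over a field $k$ of characteristic zero. Categories of sheaves and
modules are $k$-linear stable $\infty$-categories, or equivalently
pretriangulated dg categories up to quasi-equivalence. Limits and tensor products
are derived. We write $\Mod(E)$ for the unbounded derived category of left
modules over a dg algebra $E$. Degrees are cohomological, and $H_i=H^{-i}$.

As in \cite{BN07}, $X$ denotes a smooth Artin $1$-stack with affine diagonal. Its
loop space is $\cL X=\Map(S^1,X)=X\times_{X\times X}X$. Its Hochschild space, or
space of small loops, is the completion of $\cL X$ along the constant loops:
$$
\cH X(S)=\cL X(S)\times_{\cL X(S_\red)}X(S_\red).
$$
Here $S$ is an affine derived scheme and $S_\red$ is its underlying reduced
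scheme. The circle acts on $\cL X$ and $\cH X$ by rotation.

\medskip

For a smooth $k$-algebra $A$, let $\Omega_A=\bigoplus_i\Omega^i_A[i]$ be the
algebra of forms, with zero differential. Let $E_A$ be obtained from it by
adjoining an element $\lambda$ of degree $-1$ subject to
\begin{equation}\label{relations}
\lambda^2=0,\qquad \lambda\omega-(-1)^{|\omega|}\omega\lambda=d\omega .
\end{equation}
Thus $E_A=\Omega_A\oplus\Omega_A\lambda=\Omega_A\oplus\lambda\Omega_A$. These are
the algebras $\Omega^{-\bullet}$ and $\Omega^{-\bullet}[d]$ of \cite{BN07}.

Choose a smooth atlas $X_0\to X$ by a disjoint union of affine schemes, with
\v Cech nerve $X_\bullet$. Each $X_n$ is a disjoint union of connected smooth
affine schemes, which we call \emph{charts}. A category attached to $X_n$ means
the product of those attached to its charts. Using extension of scalars, set
$$
\QCoh(X,\Omega_X^{-\bullet})=\Tot\Mod(\Omega_{X_\bullet}),\qquad
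\QCoh(X,\Omega_X^{-\bullet}[d])=\Tot\Mod(E_{X_\bullet}).
$$
An object of either category is \emph{coherent} if its total cohomology on each
chart $\Spec A$ is finitely generated over $A$. This condition is local in the
smooth topology. Indeed, for a smooth map $A\to B$, a splitting of the cotangent
sequence gives $\Omega_B\cong\Omega_A\ot_A\Omega_{B/A}$. So $\Omega_B$ is flat
over $\Omega_A$, and faithfully flat for a cover.

On $\cH X$, coherence has its usual meaning in formal geometry. For each smooth
map $U\to X$ with $U$ affine, $Z=U\times_X\cH X$ is the completion of an affine
derived scheme. A sheaf $\cF$ is \emph{coherent} if $H^*(Z,\cF)$ is finitely
generated over $H^0(Z,\cO)$ for all such $U$. An equivariant sheaf is coherent if
its underlying sheaf is. We write $\Coh$ for subcategories of coherent objects.

\subsection{The equivalences}
Our goal is the following result, which is \cite[Theorems 2.1 and 5.4]{BN07}.

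\begin{thm}[Theorem \ref{main} below]\label{intro main}
There are canonical equivalences
$$
\QCoh(\cH X)\simeq\QCoh(X,\Omega_X^{-\bullet}),\qquad
\QCoh(\cH X)^{S^1}\simeq\QCoh(X,\Omega_X^{-\bullet}[d]),
$$
under which the coherent objects on the two sides correspond.
\end{thm}

Let $\cR_X=\bigoplus_i\D_{X,\le i}\,t^i$ be the Rees algebra of differential
operators, with $|t|=2$. The subscript $\per$ denotes inversion of the generator
$u\in H^2(BS^1)$.

\begin{corollary}[Corollaries \ref{rees} and \ref{periodic} below]
There are canonical $k$-linear equivalences
$$
\Coh(\cH X)^{S^1}\simeq\Coh(X,\cR_X),\qquad
\Coh(\cH X)^{S^1}_\per\simeq\Coh(X,\cR_X)[t^{-1}].
$$
For a quasi-compact scheme $X$, the last category is
$\Coh(X,\D_X)\ot_kk[t^{\pm1}]$.
\end{corollary}

For a stack, we prove the last assertion with periodization carried out chart by
chart. Some such proviso is necessary: read literally, the global formula of
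\cite[Corollary 5.7]{BN07} fails for $X=B\Gm$ (Remark \ref{BGm}). We do not
revisit the applications to Steinberg varieties.

\subsection{Relation to earlier work}
The argument of \cite{BN07} passes from cyclic objects to mixed complexes and
applies the Hochschild--Kostant--Rosenberg (HKR) theorem. To\"en and Vezzosi
\cite{TV} point out that normalization does not carry algebras with circle action
to mixed algebras, and they construct the comparison through a chain of Quillen
equivalences. Ben-Zvi and Nadler return to the theorem in \cite{BN12}. There they
replace the circle by its affinization $B\mathbb G_a$, and use $\Gm$-weights to
prove that the relevant $B\mathbb G_a$-action is unique. The comparison also
follows from the theory of the filtered circle \cite{MRT,Rak}. The shortest
account we know is that of Bals \cite[Section 2]{Bals}. It uses bar-cobar duality
to show that $C_*(S^1)$ is formal as a cocommutative bialgebra, deduces a
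symmetric monoidal equivalence with mixed complexes, and then applies the
universal property of Hochschild homology.

For stacks, \cite[Section 6]{BN12} identifies $\cH X$ with the completed odd
tangent bundle, proves descent for forms of each degree, and deduces descent for
$\Gm$-equivariant sheaves. Chen \cite{Chen} develops an ind-coherent version on
the completed odd tangent bundle.

In the proof below, only a map of associative algebras has to be shown formal.
The coproduct of the circle enters only on homology, as the Leibniz rule. Descent
is proved directly on $\cH X$. In particular, we need no chain-level bialgebras,
affinization, filtered circle, or odd tangent bundle.

\medskip

The tools themselves are not new. That an endomorphism with pure eigenvalues
forces formality is an idea of Sullivan \cite{Sul}, made functorial in
\cite{GNPR,CH}; Lemma \ref{purity} is a form of it. Power maps of the circle give
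the Adams operations and the Hodge decomposition of Hochschild homology
\cite{GS,Loday,McC}, and Clausen and Scholze use the degree two map for their
refined HKR theorem \cite[Lecture XIV]{CS}. Lemma \ref{nil} is an easy case of
the descent phenomena studied in \cite{Mat,HLP}, and Proposition \ref{coherence}
has an ind-coherent analogue in \cite{Chen}. The Koszul duality of Section
\ref{dmodules} is that of Kapranov \cite{Kap} and Beilinson--Drinfeld \cite{BD}.
What we add is the application of the squaring map to the crossed product, and
the direct lifting argument for small loops.

\section{Descent for Hochschild spaces}\label{loops}

In this section, we show that sheaves on $\cH X$ are glued from sheaves on the
loop spaces of the charts, and that coherence can be tested there.

\subsection{Lifting small loops}
An $S$-point of $\cL X$ is a point $x\in X(S)$ with an automorphism $\gamma$.
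Since $X(S_\red)$ is an ordinary groupoid, $\cH X$ is the subfunctor of $\cL X$
where $\gamma$ restricts to the identity on $S_\red$. In particular
$\cH X_n=\cL X_n$. Since $\cL$ preserves fiber products, $\cL X_\bullet$ is the
\v Cech nerve of the $S^1$-equivariant map $\cL X_0\to\cH X$.

Let $U=\Spec A\to X$ be smooth. Then $U\times_XU=\Spec C$ is a smooth affine
scheme, and its diagonal is cut out by an ideal $I$ with $C/I=A$. We have
$U\times_X\cL X=U\times_{U\times U}(U\times_XU)$ and
$\cL U=U\times_{U\times U}U$. Hence there is a cartesian square
\begin{equation}\label{square}
\begin{CD}
\cL U @>>> U\times_X\cH X\\
@VVV @VVV\\
\Spec C/I @>>> \Spec C
\end{CD}
\end{equation}
whose right-hand arrow is $(y,\gamma)\mapsto(y,y,\gamma)$. For any point
$\Spec R\to U\times_X\cH X$, the automorphism $\gamma$ is trivial on the reduced
scheme. So the map $C\to R$ sends $I$ to nilpotent elements of $H^0(R)$. By
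\eqref{square}, the loop lifts to $\cL U$ over $R\ot_CC/I$.

\begin{lemma}\label{nil}
Let $I$ be an ideal in a smooth $k$-algebra $C$. Let $C\to R$ be a map of
connective commutative dg algebras that sends $I$ to nilpotent elements of
$H^0(R)$. Then modules satisfy descent along $R\to R\ot_CC/I$.
\end{lemma}

\begin{proof}
By (A1) of the Appendix, it suffices to show that the functor
$M\mapsto M\ot_CC/I$ on $R$-modules preserves limits and is conservative. It
preserves limits because $C$ is regular, so that $C/I$ is perfect over $C$.

Suppose $M\ot_CC/I=0$. Then $M\ot_CN=0$ for every $C/I$-module $N$. The Koszul
complex on generators $f_1,\dots,f_m$ of $I$ is a finite extension of shifts of
such modules. So the iterated cone of $f_1,\dots,f_m$ on $M$ vanishes. But each
$f_j$ acts nilpotently on every $R$-module, and a nilpotent endomorphism is
invertible only on the zero object. Removing the $f_j$ one at a time gives $M=0$.
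\end{proof}

\subsection{Quasicoherent and coherent sheaves}

\begin{prop}\label{descent}
Pullback is an $S^1$-equivariant equivalence
$$
\QCoh(\cH X)\simeq\Tot\QCoh(\cL X_\bullet).
$$
\end{prop}

\begin{proof}
We work with presheaves of spaces on affine derived schemes. There $\QCoh$ takes
colimits to limits, and the colimit of the \v Cech nerve of a map is its image.
Call a subfunctor $V\subset Y$ \emph{dense} if $\QCoh(T)\to\QCoh(T\times_YV)$ is
an equivalence for every affine $T\to Y$. By taking colimits, the same then holds
for every presheaf $T\to Y$. Images of \'etale covers are dense. So are the
images of the maps in Lemma \ref{nil}, since its hypothesis is stable under base
change.

Density of $V\subset Y$ can be checked after pulling back along a map $Y'\to Y$
with dense image $W$. Indeed, if $Y'\times_YV$ is dense in $Y'$, then $V\cap W$
is dense in $W$, because any affine mapping to $W$ lifts to $Y'$. Therefore
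$$
\QCoh(Y)\simeq\QCoh(W)\simeq\QCoh(V\cap W)\simeq\QCoh(V),
$$
and likewise after any base change.

It suffices to show that the image $V$ of $\cL X_0\to\cH X$ is dense, and we may
check this over each $\Spec R\to\cH X$. Passing to an \'etale cover, we may
assume that the base point of the loop lifts to a chart $U$ of $X_0$. By Lemma
\ref{nil}, we may then replace $R$ by $R\ot_CC/I$. Now the loop lifts to $\cL U$,
so the pullback of $V$ is everything.
\end{proof}

\begin{prop}\label{coherence}
A sheaf $\cF\in\QCoh(\cH X)$ is coherent if and only if $H^*(\cL U,\cF)$ is
finitely generated over $A$ for every smooth map $U=\Spec A\to X$.
\end{prop}

\begin{proof}
Let $Z=U\times_X\cH X$ and $M=\Gamma(Z,\cF)=\lim\Gamma(S,\cF)$, the limit being
over affine $S\to Z$. Elements of $I$ act nilpotently on each term. So $M$ is
derived $I$-complete, and in particular is a module over the $I$-adic completion
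$\widehat C$. As $C/I$ is perfect over $C$, the square \eqref{square} gives
$$
M\ot_CC/I=\lim\Gamma(S\times_Z\cL U,\cF)=\Gamma(\cL U,\cF).
$$
By (A2), $M$ is perfect over $\widehat C$ if and only if $\Gamma(\cL U,\cF)$ is
perfect over $A$. Both rings are regular, so perfect means having finitely
generated total cohomology. Finally, the case $\cF=\cO$ shows that $H^0(Z,\cO)$
is finite over $\widehat C$. Hence finite generation over $H^0(Z,\cO)$ and over
$\widehat C$ are the same condition.
\end{proof}

\section{Equivariant sheaves on loop spaces}\label{sheaves}

In this section, we describe equivariant sheaves on the loop space of a smooth
affine scheme. We begin with a formality criterion, then apply it to the crossed
product, and finally glue.

\subsection{Pure algebras}
Call a complex $M$ with an endomorphism $\psi$ \emph{pure} if $\psi$ acts on
$H_i(M)$ as multiplication by $2^i$ for every $i$.

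\begin{lemma}\label{purity}
Let $F$ be a diagram in the $\infty$-category of associative dg algebras. Let
$\psi$ be an endomorphism of $F$ for which every algebra in the diagram is pure.
Then $\psi$ determines an equivalence of diagrams $F\simeq H_*(F)$ that induces
the identity on homology.
\end{lemma}

\begin{proof}
Let $\cP=\Fun(B\mathbb N,\Mod(k))$ be the $\infty$-category of complexes with an
endomorphism, with the tensor product over $k$. The mapping complex from $M$ to
$N$ in $\cP$ is the fiber of the operator $f\mapsto\psi f-f\psi$ on
$\RHom_k(M,N)$. If $M$ and $N$ are pure, this operator acts on
$$
H_n\RHom_k(M,N)=\prod_i\Hom(H_iM,H_{i+n}N)
$$
by the scalars $2^{i+n}-2^i$. It is zero for $n=0$, and invertible for $n>0$
because $k$ has characteristic zero. So the mapping \emph{space} from $M$ to $N$
is discrete, and is the set of graded linear maps $H_*M\to H_*N$.

Now equip each graded vector space with the zero differential and with the
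endomorphism $2^i$ in homological degree $i$. This defines a monoidal functor
from the ordinary category of graded vector spaces to $\cP$. By the calculation
above, it is an equivalence onto the full subcategory of pure objects, with
inverse $H_*$. It therefore induces an equivalence on diagrams of algebra
objects, and $(F,\psi)$ is such a diagram.
\end{proof}

\subsection{The crossed product}
Let $G$ be a topological group and $A$ a commutative $k$-algebra. Let
$\Rep(G)=\Fun(BG,\Mod(k))=\Mod(C_*(G))$. Let $G\ot A$ be the free commutative
algebra with $G$-action on the algebra $A$, that is, the algebra of functions on
$\Map(G,\Spec A)$. Write $\cM(G,A)$ for the category of $(G\ot A)$-modules in
$\Rep(G)$. For $U=\Spec A$ we have
$$
\QCoh(\cL U)=\Mod(S^1\ot A),\qquad \QCoh(\cL U)^{S^1}=\cM(S^1,A).
$$

Homomorphisms $G\to G'$ and $A\to A'$ induce a $G$-equivariant map
$G\ot A\to G'\ot A'$. Restriction along these maps makes the square of forgetful
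functors on the left below contravariantly functorial in the pair $(G,A)$.
$$
\begin{CD}
\cM(G,A) @>>> \Mod(G\ot A)\\
@VVV @VVV\\
\Rep(G) @>>> \Mod(k)
\end{CD}
\qquad\qquad
\begin{CD}
E(G,A) @<<< G\ot A\\
@AAA @AAA\\
C_*(G) @<<< k
\end{CD}
$$
Each functor to $\Mod(k)$ is conservative and preserves limits and colimits. By
Morita theory (A3), the left square is therefore restriction of scalars along a
square of associative algebras, shown on the right, which is functorial in
$(G,A)$. We call $E(G,A)$ the \emph{crossed product}.

The left adjoint of $\cM(G,A)\to\Rep(G)$ is $V\mapsto(G\ot A)\ot_kV$. Taking
$V=C_*(G)$, we see that multiplication is an equivalence of complexes
\begin{equation}\label{pbw}
(G\ot A)\ot_kC_*(G)\simeq E(G,A).
\end{equation}

\begin{lemma}\label{homology}
For $A$ smooth, the map $S^1\ot A\to E(S^1,A)$ induces on homology the inclusion
$\Omega_A\to E_A$, naturally in $A$. The element $\lambda$ is the image of the
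fundamental class of $S^1$.
\end{lemma}

\begin{proof}
Write $\lambda\in H_1(S^1)$ for the fundamental class, and $\beta$ for its action
on $H_*(S^1\ot A)$. The class $\lambda$ has square zero. It is also primitive, so
it acts on the homology of a tensor product of representations by the Leibniz
rule. Apply this to the multiplication of $S^1\ot A$, and to the action of
$S^1\ot A$ on the object $E(S^1,A)$ of $\cM(S^1,A)$. We find that $\beta$ is a
derivation of square zero, and that in $H_*E(S^1,A)$ we have
\begin{equation}\label{commutator}
\lambda h-(-1)^{|h|}h\lambda=\beta(h),\qquad h\in H_*(S^1\ot A).
\end{equation}

Since $S^1\ot A=A\ot_{A\ot A}A$, the classical HKR theorem (A4) identifies
$H_*(S^1\ot A)$ with $\Omega_A$. For $A=k[x]$, the equivariant algebra $S^1\ot A$
is $\Sym(C_*(S^1)\ot kx)$. So $\beta(x)$ generates $H_1$ as a $k[x]$-module, that
is, $\beta(x)=c\,dx$ with $c\in k^\times$. By naturality, $\beta(a)=c\,da$ for
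all $A$ and all $a\in A$. Rescaling the identification on $i$-forms by $c^i$, we
arrange that $c=1$. Now $\beta$ and $d$ are derivations of square zero that agree
on $A$, so $\beta=d$. The lemma follows on comparing \eqref{pbw} and
\eqref{commutator} with \eqref{relations}.
\end{proof}

\subsection{Squaring and de Rham modules}

\begin{prop}\label{affine}
For $U=\Spec A$ smooth, there are canonical equivalences
$$
\QCoh(\cL U)\simeq\Mod(\Omega_A),\qquad\QCoh(\cL U)^{S^1}\simeq\Mod(E_A).
$$
They are compatible with the forgetful functors, and are natural for pullback
along all maps of smooth affine schemes.
\end{prop}

\begin{proof}
Consider the maps $S^1\ot A\to E(S^1,A)$, for all smooth $A$, as a single diagram
of algebras. By functoriality in the group, the homomorphism $z\mapsto z^2$ of
$S^1$ induces an endomorphism $\psi$ of this diagram. It fixes $A=\{1\}\ot A$ and
sends $\lambda$ to $2\lambda$. The algebra $H_*E(S^1,A)=E_A$ is generated by $A$
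and $\lambda$, since $da=\lambda a-a\lambda$. So $\psi$ acts by $2^i$ in
homological degree $i$, both on $E_A$ and on its subalgebra $\Omega_A$.

By Lemmas \ref{purity} and \ref{homology}, the diagram is equivalent to the
diagram of inclusions $\Omega_A\to E_A$. Now pass to categories of modules.
Pullback corresponds to extension of scalars, since both are left adjoint to
restriction.
\end{proof}

\begin{thm}\label{main}
For a smooth Artin stack $X$ with affine diagonal, there are canonical
equivalences
$$
\QCoh(\cH X)\simeq\QCoh(X,\Omega_X^{-\bullet}),\qquad
\QCoh(\cH X)^{S^1}\simeq\QCoh(X,\Omega_X^{-\bullet}[d]).
$$
They are compatible with the forgetful functors and identify the subcategories of
coherent objects.
\end{thm}

\begin{proof}
Taking $S^1$-invariants is a limit, so it commutes with totalization.
Propositions \ref{descent} and \ref{affine} therefore give
$$
\QCoh(\cH X)^{S^1}\simeq\Tot\big(\QCoh(\cL X_\bullet)^{S^1}\big)
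\simeq\Tot\Mod(E_{X_\bullet}),
$$
and likewise without invariants. Both steps commute with refinement of the atlas.
The assertion about coherent objects is Proposition \ref{coherence}, together
with the smooth locality noted in Section \ref{setup}.
\end{proof}

\section{From de Rham modules to $\D$-modules}\label{dmodules}

In this section, we translate Theorem \ref{main} into the language of
differential operators. We use left modules throughout.

\subsection{Rees modules}
Let $\Spec A$ be a chart of dimension $r$, and abbreviate $\Omega_A$, $E_A$,
$\cR_A$ to $\Omega$, $E$, $\cR$. The graded ring $\cR$ is noetherian of finite
global dimension, as $\cR/t=\Sym_AT_A$. So the category $\Coh(\cR)$ of dg modules
with finitely generated cohomology is the category of perfect modules. Pullback
along a smooth map $A\to B$ is $N\mapsto B\ot_AN$, with the action given by the
chain rule, and it preserves coherence. We let $\Coh(X,\cR_X)$ be the limit of
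the categories $\Coh(\cR_{X_n})$ along the face maps. Recall that face maps
suffice to compute any totalization \cite[Lemma 6.5.3.7]{HTT}.

In local \'etale coordinates $x_i$, put $\xi_i=t\,\partial/\partial x_i\in\cR$.
For a dg $\cR$-module $(N,\partial)$, let $K(N)$ be the $E$-module $E\ot_AN$ with
differential
$$
\delta(e\ot v)=(-1)^{|e|}\Big(e\ot\partial v+e\lambda\ot tv
-\sum_ie\,dx_i\ot\xi_iv\Big).
$$
The sum does not depend on the coordinates. The formula is well defined over $A$
because the terms arising from $[\lambda,a]=da$ and
$[\xi_i,a]=t\,\partial a/\partial x_i$ cancel. It has square zero because
$\lambda$ and the $dx_i$ anticommute, while $t$ and the $\xi_i$ commute.
Filtering by the degree in $E$ shows that $K$ preserves quasi-isomorphisms.

\begin{prop}[Koszul duality]\label{koszul}
The functor $K$ is an equivalence $\Coh(\cR)\simeq\Coh(E)$, naturally for smooth
pullback.
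\end{prop}

\begin{proof}
Let $P=\Omega^r_A\lambda$ be the part of $E$ of lowest degree. It is an
invertible $A$-module. Locally, $K(\cR)$ is the tensor product over $k$ of $A$
with the Koszul complex
$\Lambda[dx_1,\dots,dx_r,\lambda]\ot k[\xi_1,\dots,\xi_r,t]$. So the inclusion
$P\to K(\cR)$ is a quasi-isomorphism of $E$-modules.

Multiplication followed by projection to $P$ gives an isomorphism of left
$E$-modules $E\cong\Hom_A(E,P)$, as one sees on monomials in $dx_i$ and
$\lambda$. Hence $\RHom_E(P,E)=\RHom_A(P,P)=A$. Consider the map
$$
\cR\longrightarrow\RHom_E(K(\cR),K(\cR))\simeq\RHom_E(P,K(\cR)),
\qquad p\mapsto(w\mapsto w\ot p).
$$
Filter $\cR$ by $\cR^{\ge2i}$ and $K(\cR)$ by $E\ot_A\cR^{\ge2i}$. Both
filtrations are finite in each degree, hence complete. On graded pieces our map
is $\cR^{2i}\to\RHom_E(P,E\ot_A\cR^{2i})$. This is an equivalence, because
$\cR^{2i}$ is a finitely generated projective $A$-module. So $K$ is fully
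faithful on perfect modules, and its image is the thick subcategory generated by
$P$.

Since $A$ is regular, this subcategory contains every finitely generated module
over the quotient $A$ of $E$. Since $E$ lies in degrees $\le0$, truncation writes
any coherent $E$-module as a finite extension of shifts of these. So the image is
$\Coh(E)$.

Finally, for $A\to B$ smooth, both pullback functors are exact on dg modules. The
identification $E_B\ot_{E_A}K(N)=E_B\ot_AN=K(B\ot_AN)$ is compatible with
composition, and it respects the differentials by the chain rule.
\end{proof}

Passing to the limit over the charts and applying Theorem \ref{main} gives the
following.

\begin{corollary}\label{rees}
There is a canonical equivalence $\Coh(\cH X)^{S^1}\simeq\Coh(X,\cR_X)$.
\end{corollary}

\subsection{Periodic modules}
We take all small categories to be idempotent complete, and compare them as
$k$-linear categories. Inverting $u$, or $t$, then amounts to forming the
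quotient by the thick subcategory generated by the fibers of $u$, or of $t$.

\begin{corollary}\label{periodic}
There is a canonical equivalence
$\Coh(\cH X)^{S^1}_\per\simeq\Coh(X,\cR_X)[t^{-1}]$. If $X$ is a quasi-compact
scheme, then
\begin{equation}\label{per}
\Coh(\cH X)^{S^1}_\per\simeq\Coh(X,\D_X)\ot_kk[t^{\pm1}].
\end{equation}
For a general $X$, the limits of the two sides of \eqref{per} over the charts are
equivalent.
\end{corollary}

\begin{proof}
By the Gysin sequence, the fiber of $u:\cF\to\cF[2]$ is $C_*(S^1)\ot\cF$, the
equivariant sheaf induced from the underlying sheaf of $\cF$. Theorem \ref{main}
respects the forgetful functors and hence their left adjoints. So if $\cF$
corresponds to $M=K(N)$, this fiber corresponds to $E\ot_\Omega M$.

Let $\iota$ be the odd derivation of $E$ with $\iota(\Omega)=0$ and
$\iota(\lambda)=1$, acting on the first factor of $M=E\ot_AN$. It is
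$\Omega$-linear in the graded sense, and satisfies $\delta\iota+\iota\delta=t$
and $\lambda\iota+\iota\lambda=1$. The fiber of $t$ on $M$ is $M\oplus\theta M$,
where $|\theta|=-1$ and the differential is
$m+\theta m'\mapsto\delta m+\theta(tm-\delta m')$. Thus
$m\mapsto m+\theta\iota m$ is an $\Omega$-linear chain map to this fiber. Its
$E$-linear extension to $E\ot_\Omega M$ sends $\lambda\ot m-1\ot\lambda m$ to
$-\theta m$, so it is an isomorphism. The construction commutes with pullback.
Hence fibers of $u$ correspond to fibers of $t$, which proves the first
assertion.

On a chart we have $\cR[t^{-1}]=\D\ot_kk[t^{\pm1}]$. So both sides of \eqref{per}
are the perfect modules over this algebra, naturally for smooth pullback. This
proves the last assertion.

If $X$ is a quasi-compact scheme, it follows by Mayer--Vietoris that both sides
of \eqref{per} embed fully faithfully in the compact quasicoherent
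$\D_X[t^{\pm1}]$-modules. Both images contain the modules induced from perfect
complexes on $X$. These are compact generators \cite[Theorem 3.1.1]{BvdB}, so
both images consist of all compact objects \cite[Theorem 2.1]{Nee}.
\end{proof}

\begin{remark}\label{BGm}
There is no $k$-linear equivalence \eqref{per} for $X=B\Gm$. Here
$\cH X=\widehat{\mathbb G}_m\times B\Gm$, so $\Gamma(\cH X,\cO)=k[[x]]$ is
concentrated in degree zero. The degree zero endomorphisms of $\cO$ in
$\Coh(\cH X)^{S^1}_\per$ are therefore $k[[x]]$, which has uncountable dimension
over $k$. On the other side, coherent complexes of $\D$-modules on $B\Gm$ are
finite extensions of shifts of $\cO$, whose Ext algebra $H^*_{dR}(B\Gm)$ is
polynomial on one generator. So every morphism space on the right of \eqref{per}
has countable dimension. The appearance of this completion is known; see the
example in the introduction of \cite{ES}. The statements of \cite{BN12,Chen} that
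recover $\D$-modules themselves keep track of an additional grading.
\end{remark}

\section{Appendix: standard results}

Besides the basic formalism of $\infty$-categories and \'etale descent for
quasicoherent sheaves, the proof of Theorem \ref{main} uses the following facts.

\medskip

\noindent(A1) \emph{Barr--Beck descent} \cite[Corollary 4.7.5.3]{HA}, in its dual
form. Let $R\to R'$ be a map of commutative dg algebras such that $R'\ot_R-$ is
conservative and preserves limits. Then
$\Mod(R)\simeq\Tot\Mod({R'}^{\ot_R(\bullet+1)})$.

\medskip

\noindent(A2) \emph{Nakayama's lemma for perfect complexes}
\cite[Tags 0922 and 09AW]{Stacks}. Let $I$ be an ideal in a noetherian ring $C$,
and let $M$ be a derived $I$-complete complex. Then $M\simeq\lim M\ot_CC/I^n$,
and $M$ is perfect over $\widehat C$ if and only if $M\ot_CC/I$ is perfect over
$C/I$.

\medskip

\noindent(A3) \emph{Morita theory} \cite[Section 4.8.5]{HA}. The functor
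$E\mapsto(\Mod(E),E)$ is an equivalence from associative dg algebras to
presentable $k$-linear categories with a chosen compact generator. Morphisms of
the latter are $k$-linear functors preserving colimits and the chosen object.
Passing to right adjoints, this identifies algebras contravariantly with such
categories equipped with a conservative $k$-linear functor to $\Mod(k)$ that
preserves limits and colimits.

\medskip

\noindent(A4) \emph{The HKR theorem on homology} \cite{HKR},
\cite[Theorem 3.4.4]{Loday}. For a smooth $k$-algebra $A$, there is a natural
isomorphism of graded $A$-algebras
$\bigoplus_i\Omega_A^i\cong\bigoplus_i\operatorname{Tor}_i^{A\ot A}(A,A)$.

\end{document}
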